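\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Optimal a priori estimates for Robin and Wentzell problems over irregular domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study local and nonlocal diffusion problems with inhomogeneous Neumann, Robin or Wentzell conditions on extension domains whose boundary carries an upper $d$-Ahlfors measure. We prove $L^\infty$-estimates for data in critical Lorentz spaces, with critical lower-order coefficients of arbitrary sign and size. A Wentzell term can enlarge the range of admissible boundary data, and for every boundary energy we identify the threshold through a multiplicative trace inequality. For Robin conditions on $d$-sets, and for Wentzell conditions on Lipschitz domains and on the Koch snowflake, neither the time norm nor the space norm in the parabolic estimate can be weakened. This sharpens the estimates of Lancia and V\'elez-Santiago, and corrects their range of exponents when $d<N-1$.
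\end{abstract}
\maketitle

\section{Introduction}

Our purpose is to determine how integrable the data of a diffusion problem on an irregular domain must be for its solutions to be bounded. We work in the unified setting of Lancia and V\'elez-Santiago \cite{LV}. Thus $\Omega\subseteq\R^N$, $N\geq2$, is a bounded extension domain, and its boundary $\Gamma$ carries an upper $d$-Ahlfors measure $\mu$ with $N-2<d<N$. We write $r_d:=d+2-N$ and consider the operators
\begin{align*}
\mathcal{A}u&:=-\operatorname{div}(\alpha\nabla u+\hat a u)+\check a\cdot\nabla u+\lambda u+\mathcal{J}_\Omega u,\\
\mathcal{B}u&:=\mathcal{N}_\mu u+\mathcal{L}_\mu u+\beta u+\Theta_\Gamma u.
\end{align*}
Here $\mathcal{N}_\mu$ is the generalized conormal derivative, $\mathcal{L}_\mu$ is the operator of a boundary energy $\Lambda_\Gamma$, and $\mathcal{J}_\Omega$, $\Theta_\Gamma$ are nonlocal maps. No symmetry is assumed. The boundary condition is of Neumann or Robin type if $\mathcal{L}_\mu=0$, and of Wentzell type otherwise. As in \cite{LV}, it contains no time derivative. The boundary energy enters our estimates through an effective dimension $n>0$ of $\Gamma$ (Assumption \ref{As}). The value $n=2d/r_d$ is always allowed, and a Wentzell term may allow a smaller one.

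We first consider the elliptic problem
\begin{equation}\label{EP}
\mathcal{A}u=f\ \text{ in }\Omega,\qquad \mathcal{B}u=g\ \text{ on }\Gamma .
\end{equation}
For $N,n>2$ we prove in Theorem \ref{elliptic} that
$$\max\{\|u\|_{\infty,\Omega},\|u\|_{\infty,\Gamma}\}\leq C\left(\|f\|_{L^{N/2,1}(\Omega)}+\|g\|_{L^{n/2,1}(\Gamma)}+\|u\|_{2,\Omega}\right).$$
It suffices that $\hat a\in L^{N,1}$, $\check a\in L^N$, $\lambda\in L^{N/2,1}$ and $\beta\in L^{n/2,1}$.

Our main results concern the parabolic problem
\begin{equation}\label{PP}
u_t+\mathcal{A}u=f\ \text{ in }(0,T)\times\Omega,\qquad \mathcal{B}u=g\ \text{ on }(0,T)\times\Gamma,\qquad u(0)=u_0 .
\end{equation}
Let $\kappa_1,\kappa_2,p,q\in(1,\infty)$ satisfy the \emph{equalities}
\begin{equation}\label{crit}
\frac1{\kappa_1}+\frac N{2p}=1,\qquad \frac{2}{r_d\,\kappa_2}+\frac n{2q}=1 .
\end{equation}
For the same coefficients, Theorem \ref{main} states that
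\begin{multline}\label{mainest}
\|u(t)\|_{\infty,\Omega}\leq C\Big(\min\big\{\|u_0\|_{\infty,\Omega},\,t^{-N/4}\|u_0\|_{2,\Omega}\big\}\\
+\|f\|_{L^{\kappa_1,1}(0,T;L^{p,\infty}(\Omega))}+\|g\|_{L^{\kappa_2,1}(0,T;L^{q,\infty}(\Gamma))}\Big),
\end{multline}
with the same bound on $\Gamma$. In the principal examples the second equality in \eqref{crit} reads as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcl}
boundary condition & $n$ & critical line\\ \hline
Neumann or Robin, $\Gamma$ a $d$-set & $2d/r_d$ & $2/\kappa_2+d/q=r_d$\\
Wentzell, Lipschitz domain & $N-1$ & $4/\kappa_2+(N-1)/q=2$\\
Wentzell, Koch snowflake & $1$ & $4/\kappa_2+d/q=2d$
\end{tabular}
\end{center}
In all three cases \eqref{mainest} is optimal for \emph{every} operator in our class (Theorem \ref{optimal}). Neither Lorentz space can be replaced by a larger rearrangement-invariant space, and some $g\in L^{\kappa_2}(0,T;L^q(\Gamma))$ on the critical line has an unbounded solution. For an arbitrary boundary energy, Theorem \ref{criterion} identifies the threshold exponent, although it does not decide the endpoint.

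Estimates of this kind go back to \cite{LSU}. Nittka \cite{Nit} treated inhomogeneous Robin conditions on Lipschitz domains. In the present setting, \cite[Theorems 6--8]{LV} state $L^\infty$-estimates for subcritical coefficients and for data in Lebesgue spaces with $\kappa_1,\kappa_2,p,q\in[2,\infty)$ and
\begin{equation}\label{old}
\frac1{\kappa_1}+\frac N{2p}<1,\qquad \frac1{\kappa_2}+\frac{d}{2q\,r_d}<\frac12,
\end{equation}
whatever the boundary condition. For $d\geq N-1$, estimate \eqref{mainest} covers all such data. For the Wentzell problem on a Lipschitz domain with $\kappa_2=q$, condition \eqref{old} asks for $q>N+1$, while the exact Lebesgue range is $q>(N+3)/2$. On the snowflake with $q=2$ it asks for $\kappa_2>4$, while the exact ranges are $\kappa_2>4/d\approx3.17$ (Robin) and $\kappa_2>8/(3d)\approx2.11$ (Wentzell).

For $d<N-1$, condition \eqref{old} does not imply boundedness (Example \ref{cantor}). The proof of \cite[Theorem 6]{LV} needs a parameter $\theta_2$ to be positive, which amounts to $2/\kappa_2+d/q<r_d$. The open Robin range is therefore implicit in that proof. Moreover, for local problems with Gaussian kernel bounds, the first line of the table and its Lorentz endpoint can be read off from Duhamel's formula. We claim no novelty for these special cases. We have not found in the literature the two Wentzell lines, the endpoint estimate without kernel bounds, or the optimality theorem.

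For local elliptic equations, the interior Lorentz classes above, and their sharpness, are due to Sakellaris \cite{Sak}. Kim and Sakellaris \cite{KiS} handle critical Neumann data on Lipschitz domains under a sign condition on the coefficients. The elliptic Wentzell range $q>(N-1)/2$ appears in \cite[Remark 3]{LV}. Continuity of solutions, which we do not address, is proved under stronger geometric hypotheses in \cite{DDEMM,DER,Nit}, and dynamic Wentzell conditions are studied in \cite{ANPS}. The work closest to Theorem \ref{criterion} is that of Mori \cite{Mori}; see also \cite{KM,SV}. For symmetric Dirichlet forms, he relates the integrability of the resolvent kernel to Sobolev and Gagliardo--Nirenberg inequalities, with a loss in the space exponent in one direction.

Our proofs use the truncation method of De Giorgi and Stampacchia. The elliptic estimate, obtained by a summation in the spirit of Maz'ya \cite{Maz69}, provides a bounded supersolution $w\geq1$. Truncating at multiples of $w$, a variant of the ground state transform, removes all lower-order terms from the parabolic problem. For data supported on an arbitrary set of times, we then iterate twice, once towards low levels and once towards high levels, and obtain the exact power of the measure of that set. The lower bounds come from superposing resolvent potentials at all dyadic scales.

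Section \ref{S2} contains the notation, embeddings and assumptions. Section \ref{S3} treats \eqref{EP}, and Section \ref{S4} treats \eqref{PP}. Sections \ref{S5}--\ref{S7} verify the hypotheses for concrete domains, Wentzell energies and nonlocal maps. In Section \ref{S5} we also answer, for bounded boundary data, a question on arbitrary domains raised in \cite[Remark 7]{LV}.

\section{Preliminaries and intermediate results}\label{S2}

\subsection{Function spaces and basic definitions}

All functions are real. The pair $(X,\sigma)$ stands for either $(\Omega,dx)$ or $(\Gamma,\mu)$, and $\|\cdot\|_{s,X}$ is the norm of $L^s(X):=L^s(X,\sigma)$. Positive constants $c,C$ may depend on the domain, the operators, the exponents and $T$. They never depend on the data, the solutions, or running parameters such as levels and scales.

For $1<q<\infty$, with $h^*$ the decreasing rearrangement of $h$, we put
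\begin{gather*}
\|h\|_{L^{q,\infty}}:=\sup_{\xi>0}\xi\,\sigma(|h|>\xi)^{1/q},\\
\|h\|_{L^{q,1}}:=\int_0^\infty\sigma(|h|>\xi)^{1/q}d\xi=\frac1q\int_0^\infty h^*(s)s^{1/q-1}ds .
\end{gather*}
See \cite{BS} for Lorentz and rearrangement-invariant spaces. Since $h^*(s)\leq s^{-1/q}\|h\|_{L^{q,\infty}}$,
\begin{equation}\label{weakH}
\int_A|h|\,d\sigma\leq q'\|h\|_{L^{q,\infty}}\,\sigma(A)^{1/q'},\qquad q':=\frac q{q-1}.
\end{equation}
A jointly measurable $h$ belongs to $Z_1(0,T;Z_2)$ if $t\mapsto\|h(t)\|_{Z_2}$ belongs to $Z_1(0,T)$.

Except in Subsection \ref{arb}, $\Omega$ is a bounded domain admitting a bounded extension operator $H^1(\Omega)\to H^1(\R^N)$. Moreover $\mu\neq0$ is a Borel measure on $\Gamma$ with $\mu(B(x,r))\leq Cr^d$ for all balls, where $N-2<d<N$. We call $\Gamma$ a $d$-set if also $\mu(B(x,r))\geq cr^d$ for $x\in\Gamma$ and $r\leq1$.

\begin{theorem}[see \cite{Bie,HKT,Maz,Zie}]\label{known}
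The following hold.
\begin{enumerate}
\item[(a)] $|\Omega\cap B(x,r)|\geq cr^N$ for $x\in\overline\Omega$ and $0<r\leq1$.
\item[(b)] If $\tilde v\in H^1(\R^N)$ extends $v\in H^1(\Omega)$, then $\mu$-almost every point is a Lebesgue point of $\tilde v$. The Lebesgue values define a bounded trace map $H^1(\Omega)\to L^2(\Gamma)$.
\item[(c)] If $N>2$, then $H^1(\Omega)$ is mapped boundedly into $L^{2N/(N-2)}(\Omega)$ and $L^{2d/(N-2)}(\Gamma)$.
\end{enumerate}
\end{theorem}

By (a), the trace does not depend on the extension, and it commutes with composition by Lipschitz functions. In particular, inequalities between $H^1$-functions pass to their traces, and
\begin{equation}\label{trsup}
\|v\|_{\infty,\Gamma}\leq\|v\|_{\infty,\Omega},\qquad v\in H^1(\Omega).
\end{equation}

Let $D_\Gamma$, the domain of $\Lambda_\Gamma$, be a Hilbert space continuously embedded in $L^2(\Gamma)$ which contains the constants and is stable under $v\mapsto v^+$. The energy space is
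$$V:=\{v\in H^1(\Omega): v|_\Gamma\in D_\Gamma\},\qquad \|v\|_V^2:=\|v\|_{H^1(\Omega)}^2+\|v\|_{D_\Gamma}^2,$$
and $V^+$ is its cone of nonnegative functions. For Neumann and Robin conditions we take $\Lambda_\Gamma=0$ and $D_\Gamma=L^2(\Gamma)$, so that $V=H^1(\Omega)$.

\subsection{Key embedding results}

\begin{definition}\label{type}
Let $0<\gamma\leq1$ and $\nu>0$, and put $\vartheta(s):=\gamma\left(1-\frac\nu2+\frac\nu s\right)$. We say that $X$ is \textbf{of type $(\gamma,\nu)$} if, for every $s\in[2,\infty)$ with $\vartheta(s)\geq0$,
\begin{equation}\label{GN}
\|v\|_{s,X}\leq C\|v\|_V^{1-\vartheta(s)}\|v\|_{2,\Omega}^{\vartheta(s)},\qquad v\in V.
\end{equation}
A pair $(\kappa,q)\in(1,\infty)^2$ is then \textbf{critical for $X$} if $\frac1{\gamma\kappa}+\frac\nu{2q}=1$, that is, if $\vartheta(2q')=1/\kappa$.
\end{definition}

Inequalities like \eqref{GN} are classical in $\R^N$; see \cite[Section 1.4]{Maz}. We include a proof because the extension operator is not assumed to be bounded on $L^2$.

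\begin{prop}\label{types}
\textup{(a)} $\Omega$ is of type $(1,N)$, and $\Gamma$ is of type $(r_d/2,\,2d/r_d)$.

\textup{(b)} $\Gamma$ is of type $(r_d/2,\,n)$ if, whenever $2\leq s<\infty$ and $a:=n(\frac12-\frac1s)\leq1$,
\begin{equation}\label{GNb}
\|\varphi\|_{s,\Gamma}\leq C\|\varphi\|_{D_\Gamma}^{a}\|\varphi\|_{2,\Gamma}^{1-a},\qquad\varphi\in D_\Gamma .
\end{equation}
\end{prop}

\begin{proof}
(a) Put $d_\Omega:=N$ and $d_\Gamma:=d$. In both cases $\vartheta=\vartheta(s)=1-N/2+d_X/s$. The case $\vartheta=0$ is Theorem \ref{known}(c), so let $\vartheta>0$. Set $\mathcal{M}_rh(x):=(r^{-N}\int_{B(x,r)}|h|^2)^{1/2}$. By Fubini's theorem,
$$\int_X(\mathcal{M}_rh)^sd\sigma\leq r^{-Ns/2}\|h\|_{2,\R^N}^{s-2}\int_{\R^N}|h(y)|^2\sigma(B(y,r))\,dy,$$
so $\|\mathcal{M}_rh\|_{s,X}\leq Cr^{\vartheta-1}\|h\|_{2,\R^N}$. Let $\tilde v$ be the extension of $v$, let $x\in X$ be a Lebesgue point of $\tilde v$, and let $r\leq1$. Compare the successive means of $\tilde v$ over $\Omega\cap B(x,r)$, $B(x,r)$, $B(x,r/2),\dots$. The Poincar\'e inequality and Theorem \ref{known}(a) give
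$$|v(x)|\leq C\mathcal{M}_r(v\chi_\Omega)(x)+C\sum_{j\geq0}2^{-j}r\,\mathcal{M}_{2^{-j}r}(\nabla\tilde v)(x).$$
Hence $\|v\|_{s,X}\leq C(r^{\vartheta-1}\|v\|_{2,\Omega}+r^\vartheta\|v\|_{H^1(\Omega)})$. Take $r=\|v\|_{2,\Omega}/\|v\|_{H^1(\Omega)}$.

(b) Insert into \eqref{GNb} the case $s=2$ of (a), namely
\begin{equation}\label{L2tr}
\|v\|_{2,\Gamma}\leq C\|v\|_V^{1-r_d/2}\|v\|_{2,\Omega}^{r_d/2}.
\end{equation}
The resulting power of $\|v\|_{2,\Omega}$ is $(1-a)r_d/2$, as required.
\end{proof}

\subsection{An intermediate analytical result}

\begin{lemma}[Stampacchia; see {\cite[Chapter II, Lemma B.1]{KS}}]\label{Stam}
Let $y\geq0$ be nonincreasing on $[k_0,\infty)$. Suppose that $y(l)\leq A(l-k)^{-a}y(k)^{b}$ for $l>k\geq k_0$, where $A,a>0$ and $b>1$. Then $y(k_0+\delta)=0$, where $\delta^a=2^{ab/(b-1)}A\,y(k_0)^{b-1}$.
\end{lemma}

\subsection{Main assumption}

Put $K(u,v):=\langle\mathcal{J}_\Omega u,v\rangle+\langle\Theta_\Gamma u,v\rangle$ and $Q:=\Lambda_\Gamma+K$. The following is in force from now on.

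\begin{assumption}\label{As}
The boundary $\Gamma$ is of type $(r_d/2,n)$, where $0<n\leq2d/r_d$. We fix $N_*\geq N$ and $n_*\geq n$ with $N_*,n_*>2$. The matrix $\alpha$ is bounded, measurable and uniformly elliptic, and
\begin{gather}
\hat a\in L^{N_*,1}(\Omega)^N,\quad \check a\in L^{N_*}(\Omega)^N,\quad \lambda\in L^{N_*/2}(\Omega),\quad \lambda^-\in L^{N_*/2,1}(\Omega),\label{coef}\\
\beta\in L^{n_*/2}(\Gamma),\quad\beta^-\in L^{n_*/2,1}(\Gamma).\notag
\end{gather}
The bilinear form $Q$ is bounded on $V$, and for some $\mathfrak{k}\in L^{n_*,1}(\Gamma)$:
\begin{enumerate}
\item[\textbf{(Q1)}] $Q(v,v)\geq c\|v\|_{D_\Gamma}^2-C\|v\|_{2,\Gamma}^2$ for $v\in V$;
\item[\textbf{(Q2)}] $Q(v^-,v^+)\leq0$ for $v\in V$;
\item[\textbf{(Q3)}] $Q(1,v)\geq-\|\mathfrak{k}\chi_{\{v>0\}}\|_{2,\Gamma}\|v\|_V$ for $v\in V^+$.
\end{enumerate}
\end{assumption}

\begin{remark}
This covers the hypotheses used in the proofs of \cite{LV}, with $n=2d/r_d$ and $N_*,n_*$ close to $N,n$. There the Lebesgue exponents of $\hat a,\check a,\lambda,\beta$ exceed $N,N,N/2,d/r_d$, respectively. Also $\Lambda_\Gamma$ is weakly coercive and $K(v,v)\geq0$, which gives (Q1). Conditions (A3) and (B4) of \cite{LV} imply, for $u_k:=(u-k)^+$ and a level $k>0$, that
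$$Q(u,u_k)\geq-C\|u_k\|_V^2-Ck^2\int_{\{u>k\}}|\rho|\,d\mu,$$
and they are used with $\rho\in L^\theta(\Gamma)$, $\theta>d/r_d$. Taking $u=k+v^+-tv^-$ and letting $t\to\infty$ gives (Q2). Taking $u=k+tv$ with $v\geq0$ and optimizing over $t>0$ gives (Q3) with $\mathfrak{k}=C|\rho|^{1/2}$.
\end{remark}

\section{The elliptic problem}\label{S3}

\subsection{The variational setting}

For $u,v\in V$ let
$$\E(u,v):=\int_\Omega\big[(\alpha\nabla u+\hat au)\cdot\nabla v+(\check a\cdot\nabla u)v+\lambda uv\big]dx+\int_\Gamma\beta uv\,d\mu+Q(u,v).$$
A \textbf{weak solution} of \eqref{EP} is a function $u\in V$ such that
$$\E(u,v)=\Phi_{f,g}(v):=\int_\Omega fv\,dx+\int_\Gamma gv\,d\mu\qquad\text{for all }v\in V.$$
Put $2_\Omega:=2N_*/(N_*-2)$ and $2_\Gamma:=2n_*/(n_*-2)$. By \eqref{GN}, $\|v\|_{2_X,X}\leq C\|v\|_V$.

\begin{prop}\label{form}
The form $\E$ is bounded on $V$. There is $\omega_0\geq0$ such that, for all $v\in V$,
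\begin{gather}
c\|v\|_V^2\leq\E(v,v)+\omega_0\|v\|_{2,\Omega}^2,\label{coer}\\
\E(v^+,v^+)\leq\E(v,v^+),\qquad \|v^+\|_V\leq C\|v\|_V.\label{pos}
\end{gather}
\end{prop}

\begin{proof}
Boundedness follows from H\"older's inequality. Split each of $\hat a,\check a,\lambda,\beta$ into a bounded part and a part of small norm in $L^{N_*},L^{N_*},L^{N_*/2},L^{n_*/2}$, respectively. The small parts contribute at most $\varepsilon\|v\|_V^2$ to $|\E(v,v)|$. By \eqref{L2tr} and Young's inequality, the bounded parts and the last term of (Q1) contribute at most $\varepsilon\|v\|_V^2+C_\varepsilon\|v\|_{2,\Omega}^2$. This proves \eqref{coer}.

The integrals in $\E(v^-,v^+)$ vanish, so (Q2) gives the first inequality in \eqref{pos}. With \eqref{coer} it yields $c\|v^+\|_V^2\leq C\|v\|_V\|v^+\|_V$.
\end{proof}

We call $\E$ \textbf{coercive} if \eqref{coer} holds with $\omega_0=0$.

\subsection{A priori estimates for weak solutions}

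For $v\in V^+$ let
$$\varrho(v):=\max\big\{|\{v>0\}|^{1/2_\Omega},\ \mu(\{v>0\})^{1/2_\Gamma}\big\}.$$
By Chebyshev's inequality there is $C_0$ such that
\begin{equation}\label{Cheb}
\delta\,\varrho\big((v-\delta)^+\big)\leq C_0\|v\|_V,\qquad v\in V,\ \delta>0 .
\end{equation}
For $\Phi\in V'$ define
$$\varepsilon_j(\Phi):=\sup\{\Phi(v):v\in V^+,\ \|v\|_V\leq1,\ \varrho(v)\leq2^{-j}\},\qquad[\Phi]:=\sum_{j\geq0}2^j\varepsilon_j(\Phi).$$

\begin{lemma}\label{Dini}
One has $[\Phi_{f,g}]\leq C(\|f\|_{L^{N_*/2,1}(\Omega)}+\|g\|_{L^{n_*/2,1}(\Gamma)})$. Moreover $[\Phi_0]<\infty$, where $\Phi_0:=-\E(1,\cdot)$.
\end{lemma}

\begin{proof}
Let $s_j:=2^{-j2_X}$, and let $a,b\in(1,\infty)$ satisfy $1/a-1/b=1/2_X$. For $h$ measurable on $X$,
\begin{align*}
\sum_{j\geq0}2^j\sup_{\sigma(A)\leq s_j}\|h\chi_A\|_{a,X}&\leq\sum_{j\geq0}2^j\sum_{i\geq j}h^*(s_{i+1})s_i^{1/a}\\
&\leq2\sum_{i\geq0}h^*(s_{i+1})s_i^{1/b}\leq C\|h\|_{L^{b,1}(X)} .
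\end{align*}
For $a=(2_X)'$ the exponent $b$ is $N_*/2$ or $n_*/2$, and H\"older's inequality gives the first claim. For $a=2$ the exponent $b$ is $N_*$ or $n_*$. The second claim follows from these two cases, because for $v\in V^+$
\[\Phi_0(v)\leq\Phi_{\lambda^-,\beta^-}(v)+\big(\|\hat a\chi_{\{v>0\}}\|_{2,\Omega}+\|\mathfrak{k}\chi_{\{v>0\}}\|_{2,\Gamma}\big)\|v\|_V.\qedhere\]
\end{proof}

\begin{lemma}\label{iter}
Let $u\in V$, $\Phi\in V'$ and $\hat k\geq0$, and put $u_k:=(u-k)^+$. If $\E(u,u_k)\leq\Phi(u_k)$ for all $k\geq\hat k$, then $u\leq C(\hat k+\|u\|_V+[\Phi])$.
\end{lemma}

\begin{proof}
For $v\in V^+$ we have $\|v\|_{2,\Omega}\leq C|\{v>0\}|^{1/N_*}\|v\|_V$. By \eqref{coer} there are $j_0\geq0$ and $c_1>0$ such that $\E(v,v)\geq c_1\|v\|_V^2$ whenever $v\in V^+$ and $\varrho(v)\leq2^{-j_0}$. Suppose that $k\geq\hat k$, $j\geq j_0$ and $\varrho(u_k)\leq2^{-j}$. By \eqref{pos},
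$$c_1\|u_k\|_V^2\leq\E(u-k,u_k)\leq\Phi(u_k)+k\Phi_0(u_k),$$
and therefore
\begin{equation}\label{step}
c_1\|u_k\|_V\leq\varepsilon_j(\Phi)+k\,\varepsilon_j(\Phi_0).
\end{equation}
With $C_1:=2C_0/c_1$, define
$$k_{j_0}:=\hat k+2^{j_0}C_0\|u\|_V,\qquad k_{j+1}:=k_j+C_12^j\big(\varepsilon_j(\Phi)+k_j\varepsilon_j(\Phi_0)\big).$$
By \eqref{Cheb}, \eqref{step} and induction, $\varrho(u_{k_j})\leq2^{-j}$ for all $j\geq j_0$. (If $k_{j+1}=k_j$, then \eqref{step} gives $u_{k_j}=0$.) Hence
$$u\leq\sup_jk_j\leq(k_{j_0}+C_1[\Phi])\exp(C_1[\Phi_0]),$$
and the last factor is finite by Lemma \ref{Dini}.
\end{proof}

\begin{theorem}\label{elliptic}
Let $f\in L^{N_*/2,1}(\Omega)$ and $g\in L^{n_*/2,1}(\Gamma)$. Every weak solution of \eqref{EP} satisfies
$$\|u\|_{\infty,\Gamma}\leq\|u\|_{\infty,\Omega}\leq C\left(\|f\|_{L^{N_*/2,1}(\Omega)}+\|g\|_{L^{n_*/2,1}(\Gamma)}+\|u\|_{2,\Omega}\right).$$
If $\E$ is coercive, the last term can be omitted.
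\end{theorem}

\begin{proof}
Since $(2_\Omega)'<N_*/2$ and $(2_\Gamma)'<n_*/2$, the norms of the data control $\|\Phi_{f,g}\|_{V'}$. By \eqref{coer}, $\|u\|_V\leq C(\|\Phi_{f,g}\|_{V'}+\omega_0\|u\|_{2,\Omega})$. Apply Lemmas \ref{Dini} and \ref{iter} to $\pm u$ with $\hat k=0$, and use \eqref{trsup}.
\end{proof}

\subsection{A bounded supersolution}

\begin{prop}\label{super}
If $\E$ is coercive, there are $w\in V$ and $M<\infty$ such that $1\leq w\leq M$ and $\E(w,\varphi)\geq0$ for all $\varphi\in V^+$.
\end{prop}

\begin{proof}
The set $\{v\in V:v\geq1\}$ is nonempty, closed and convex. By Stampacchia's theorem on variational inequalities for bounded coercive forms \cite[Chapter II, Theorem 2.1]{KS}, it contains a function $w$ with $\E(w,v-w)\geq0$ for all $v\geq1$ in $V$. The choice $v=w+\varphi$ gives $\E(w,\varphi)\geq0$. The choice $v=\min\{w,k\}$ gives $\E(w,(w-k)^+)\leq0$ for $k\geq1$. So $w$ is bounded, by Lemma \ref{iter} with $\Phi=0$ and $\hat k=1$.
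\end{proof}

\section{The parabolic problem}\label{S4}

As in \cite{LV}, a \textbf{weak solution} of \eqref{PP} is a function $u\in C([0,T];L^2(\Omega))\cap L^2(0,T;V)$ such that
$$\int_0^T\Big(\E(u,\psi)-\int_\Omega u\psi_t\,dx\Big)dt=\int_\Omega u_0\psi(0)\,dx+\int_0^T\Phi_{f(t),g(t)}(\psi(t))\,dt$$
for all $\psi\in H^1(0,T;V)$ with $\psi(T)=0$.

Passing from $u$ to $e^{-\omega_0t}u$ replaces $\lambda$ by $\lambda+\omega_0$, and multiplies the data by a factor between $e^{-\omega_0T}$ and $1$. This affects only the constants in the theorems below. \emph{We therefore assume in this section that $\E$ is coercive}, and we fix $w$ and $M$ as in Proposition \ref{super}. We write
$$\Upsilon(z)^2:=\sup_{0\leq t\leq T}\|z(t)\|_{2,\Omega}^2+\int_0^T\|z(t)\|_V^2\,dt .$$
If $u_0\in L^2(\Omega)$ and $\Phi_{f,g}\in L^2(0,T;V')$, then by Lions' theorem \cite[Chapter XVIII]{DL} there is a unique weak solution. It lies in $H^1(0,T;V')$ and depends continuously on these data.

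\begin{lemma}\label{energy}
Let $f,g$ be bounded, let $k\geq0$, and suppose that $u_0\leq kw$. Then $z_k:=(u-kw)^+$ satisfies
$$\Upsilon(z_k)^2\leq C\int_0^T\Big(\int_\Omega f^+z_k\,dx+\int_\Gamma g^+z_k\,d\mu\Big)dt .$$
In particular, nonnegative $u_0,f,g$ produce a nonnegative solution.
\end{lemma}

\begin{proof}
For $z\in H^1(0,T;V')\cap L^2(0,T;V)$ we have
$$\|z^+(t)\|_{2,\Omega}^2-\|z^+(0)\|_{2,\Omega}^2=2\int_0^t\langle z',z^+\rangle\,ds.$$
This is clear for $z\in C^1([0,T];V)$. It extends by density, because by \eqref{pos} the positive parts of the approximants converge weakly in $L^2(0,T;V)$. Take $z=u-kw$. Then $z^+(0)=0$ and $\langle z',z_k\rangle=\Phi_{f,g}(z_k)-\E(u,z_k)$. By \eqref{pos} and Proposition \ref{super},
$$\E(u,z_k)=\E(z,z^+)+k\,\E(w,z_k)\geq c\|z_k\|_V^2 .$$
The estimate follows. For the last assertion, apply it to $-u$ with $k=0$.
\end{proof}

\subsection{The homogeneous problem}

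Let $S(t)u_0$ be the solution for $f=g=0$.

\begin{prop}\label{semigroup}
One has $\|S(t)u_0\|_{\infty,\Omega}\leq M\|u_0\|_{\infty,\Omega}$ and $\|S(t)u_0\|_{\infty,\Omega}\leq Ct^{-N/4}\|u_0\|_{2,\Omega}$.
\end{prop}

\begin{proof}
The first bound is Lemma \ref{energy} for $\pm u$ with $k=\|u_0\|_{\infty,\Omega}$. For the second we use Nash's argument \cite{Nash}. By Proposition \ref{types}(a),
\begin{equation}\label{Moser}
\int_\Omega|v|^{2+4/N}dx\leq C\|v\|_V^2\|v\|_{2,\Omega}^{4/N}.
\end{equation}
With H\"older's inequality this gives $\|v\|_{2,\Omega}^{2+4/N}\leq C\|v\|_V^2\|v\|_{1,\Omega}^{4/N}$. The adjoint semigroup is associated with the adjoint form, and by duality $\|S(t)^*v\|_{1,\Omega}\leq M\|v\|_{1,\Omega}$. Hence $y(t):=\|S(t)^*v\|_{2,\Omega}^2$ satisfies $y'\leq-c\,y^{1+2/N}\|v\|_{1,\Omega}^{-4/N}$. Thus $y(t)\leq Ct^{-N/2}\|v\|_{1,\Omega}^2$, and duality completes the proof.
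\end{proof}

\subsection{Solvability of the inhomogeneous problem}

Condition \eqref{crit} says that $(\kappa_1,p)$ is critical for $\Omega$ and that $(\kappa_2,q)$ is critical for $\Gamma$.

\begin{prop}\label{exist}
Let $\kappa_1,\kappa_2,p,q\in(1,\infty)$ satisfy \eqref{crit}, and let
\begin{equation}\label{data}
u_0\in L^2(\Omega),\quad f\in L^{\kappa_1,1}(0,T;L^{p,\infty}(\Omega)),\quad g\in L^{\kappa_2,1}(0,T;L^{q,\infty}(\Gamma)).
\end{equation}
Then \eqref{PP} has a unique weak solution. It is the limit in the norm $\Upsilon$, as $j\to\infty$, of the solutions obtained by truncating $f$ and $g$ at the heights $\pm j$.
\end{prop}

\begin{proof}
If $(\kappa,q)$ is critical for $X$, then \eqref{GN} with $s=2q'$ gives $\|z\|_{L^{2\kappa'}(0,T;L^{2q'}(X))}\leq C\Upsilon(z)$. Let $\|\cdot\|_*$ denote the dual mixed Lebesgue norm. For bounded data, testing with $u$ yields
$$\Upsilon(u)\leq C(\|u_0\|_{2,\Omega}+\|f\|_*+\|g\|_*).$$
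Since $(2\kappa')'<\kappa$ and $(2q')'<q$, the data in \eqref{data} have finite norm $\|\cdot\|_*$. Their truncations converge in this norm by dominated convergence. The corresponding solutions therefore converge in $\Upsilon$, and the limit is a weak solution. The difference of two weak solutions has zero data, so it vanishes.
\end{proof}

\subsection{Time-dependent a priori estimates}

For a function $h$ on $(0,T)\times X$, let $u_h$ be the solution with datum $h$ on $X$, the other datum and $u_0$ being zero. We write $\|u_h\|_\infty:=\sup_t\|u_h(t)\|_{\infty,\Omega}$. The next lemma is the central estimate.

\begin{lemma}\label{atom}
Let $X$ be of type $(\gamma,\nu)$ and let $(\kappa,q)$ be critical for $X$. Let $E\subseteq(0,T)$ have measure $\tau>0$, and let $h$ be bounded with $\|h(t)\|_{L^{q,\infty}(X)}\leq\chi_E(t)$. Then $\|u_h\|_\infty\leq C\tau^{1/\kappa}$.
\end{lemma}

\begin{proof}
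For $k\geq0$ put
$$z_k:=(u_h-kw)^+,\qquad Y(k):=\int_0^T\!\!\int_X|h|z_k\,d\sigma\,dt .$$
The function $Y$ is finite and nonincreasing. By Lemma \ref{energy},
\begin{equation}\label{UY}
\Upsilon(z_k)^2\leq CY(k).
\end{equation}

$\bullet$ \emph{Step 1: a family of recursions.} Let $l>k\geq0$ and $m>1$. Since $w\geq1$, we have $z_l\leq(z_k-(l-k))^+$. For $t\in E$, \eqref{weakH} gives
$$\int_X|h|z_l\,d\sigma\leq\int_{l-k}^\infty\int_{\{z_k>\xi\}}|h|\,d\sigma\,d\xi\leq q'\|z_k\|^m_{L^{mq',\infty}(X)}\int_{l-k}^\infty\xi^{-m}d\xi .$$
Therefore
\begin{equation}\label{rec0}
Y(l)\leq C(l-k)^{1-m}\int_E\|z_k(t)\|^m_{L^{mq',\infty}(X)}\,dt .
\end{equation}
So far we have not used that $(\kappa,q)$ is critical.

Let $e(m):=1-\frac m2\big(1-\vartheta(mq')\big)$. This function is affine in $m$, and $e(2)=1/\kappa$. We may thus write $e(m)=1/\kappa-(m-2)\eta$ with a constant $\eta$. Fix $1<m_-<2<m_+$ so close to $2$ that $m_\pm q'\geq2$, $\vartheta(m_\pm q')>0$ and $e(m_\pm)>0$. For $m=m_\pm$, inequality \eqref{GN} and H\"older's inequality in time bound the integral in \eqref{rec0} by $C\tau^{e(m)}\Upsilon(z_k)^m$. By \eqref{UY},
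$$Y(l)\leq C(l-k)^{1-m}\tau^{e(m)}Y(k)^{m/2}.$$
Now set $y(\xi):=\tau^{-2/\kappa-2\eta}\,Y(\tau^{1/\kappa}\xi)$. The powers of $\tau$ cancel for both values of $m$, and we obtain
\begin{equation}\label{rec}
y(\zeta)\leq C(\zeta-\xi)^{1-m}y(\xi)^{m/2},\qquad\zeta>\xi\geq0,\quad m=m_\pm .
\end{equation}

$\bullet$ \emph{Step 2: the sublinear recursion.} Take $m=m_-$ and $\varsigma:=2(m-1)/(2-m)>0$. The number $P:=\sup_{0<\xi\leq1}\xi^\varsigma y(\xi)$ is finite, since it is at most $y(0)$. Apply \eqref{rec} to the levels $\xi/2<\xi$. As $\varsigma+1-m=\varsigma m/2$, we get $P\leq CP^{m/2}$. Because $m<2$, it follows that $y(1)\leq P\leq C$, with $C$ independent of $h$ and $E$.

$\bullet$ \emph{Step 3: the superlinear recursion.} Take $m=m_+$ in \eqref{rec} and apply Lemma \ref{Stam} with $k_0=1$. By Step 2, $y(\xi_0)=0$ for some $\xi_0$ independent of $h$ and $E$. By \eqref{UY}, $u_h\leq\xi_0\tau^{1/\kappa}w\leq\xi_0M\tau^{1/\kappa}$. The same argument applies to $-h$.
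\end{proof}

\begin{theorem}\label{main}
Suppose that Assumption \ref{As} holds, and let $\kappa_1,\kappa_2,p,q\in(1,\infty)$ satisfy \eqref{crit}. For data as in \eqref{data}, the weak solution of \eqref{PP} satisfies \eqref{mainest} for every $t\in(0,T]$. The same bound holds for $\|u(t)\|_{\infty,\Gamma}$ for almost every $t$.
\end{theorem}

\begin{proof}
We have $u(t)=S(t)u_0+u_f(t)+u_g(t)$. In view of Proposition \ref{semigroup} and \eqref{trsup}, it suffices to prove that
\begin{equation}\label{hest}
\|u_h\|_\infty\leq C\|h\|_{L^{\kappa,1}(0,T;L^{q,\infty}(X))}
\end{equation}
when $(\kappa,q)$ is critical for $X$. By Proposition \ref{exist} we may assume that $h$ is bounded. We use the standard decomposition of $L^{\kappa,1}$ into multiples of characteristic functions. For $j\in\mathbb{Z}$ let $E_j:=\{t:2^j<\|h(t)\|_{L^{q,\infty}(X)}\leq2^{j+1}\}$. The series $h=\sum_jh\chi_{E_j}$ converges in $L^2(0,T;L^2(X))$, so the series of the corresponding solutions converges to $u_h$ in $C([0,T];L^2(\Omega))$. By Lemma \ref{atom},
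\[\|u_h\|_\infty\leq C\sum_j2^{j+1}|E_j|^{1/\kappa}\leq4C\|h\|_{L^{\kappa,1}(0,T;L^{q,\infty}(X))}.\qedhere\]
\end{proof}

\subsection{Optimality}

For $\omega\geq1$ put $\|v\|_\omega^2:=\|v\|_V^2+\omega\|v\|_{2,\Omega}^2$. For a bounded function $h\geq0$ on $X$, let $U=G_\omega h\in V$ be the solution of
$$\E(U,v)+\omega\int_\Omega Uv\,dx=\int_Xhv\,d\sigma,\qquad v\in V.$$
Testing with $U^-$ and using \eqref{pos} shows that $U\geq0$, and $U$ is bounded by Theorem \ref{elliptic}. The function $e^{-\omega(T-t)}U$ solves the parabolic equation with datum $e^{-\omega(T-t)}h$. Hence, for $0<s\leq T$,
\begin{equation}\label{sep}
u_{\tilde h}(T)=U-e^{-\omega s}S(s)U,\qquad\text{where }\ \tilde h(t):=e^{-\omega(T-t)}\chi_{(T-s,T)}(t)\,h .
\end{equation}
We put $\omega_*:=\max\{1,T^{-1}\log(2M)\}$.

\begin{lemma}\label{resolvent}
\textup{(a)} For every Borel set $A\subseteq X$, every $v\in V$ and every $\omega\geq1$,
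$$\Big(\int_Av\,d\sigma\Big)^2\leq C\|v\|_\omega^2\int_AG_\omega\chi_A\,d\sigma .$$

\textup{(b)} Let $Z$ be a Banach function space on $X$ and let $1<\kappa<\infty$. Suppose that $\|u_h\|_\infty\leq C\|h\|_{L^{\kappa,1}(0,T;Z)}$ for all bounded $h$. Then $\|G_\omega\chi_A\|_{\infty,\Omega}\leq C\omega^{-1/\kappa}\|\chi_A\|_Z$ for all $\omega\geq\omega_*$.
\end{lemma}

\begin{proof}
Let $U=G_\omega\chi_A$. Then $|\int_Av\,d\sigma|\leq C\|U\|_\omega\|v\|_\omega$ and $c\|U\|_\omega^2\leq\int_AU\,d\sigma$, which gives (a). For (b), take $s=T$ in \eqref{sep}. By Proposition \ref{semigroup},
$$\|U\|_{\infty,\Omega}\leq C\omega^{-1/\kappa}\|\chi_A\|_Z+Me^{-\omega T}\|U\|_{\infty,\Omega},$$
and $Me^{-\omega T}\leq1/2$.
\end{proof}

The next theorem applies to every boundary energy allowed by Assumption \ref{As}. It shows that, for each $q$, the infimum of the admissible time exponents depends only on the space $V$.

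\begin{theorem}\label{criterion}
Let $\kappa,q\in(1,\infty)$, and consider the inequality
\begin{equation}\label{TI}
\|v\|_{L^{2q',\infty}(\Gamma)}\leq C\|v\|_V^{1-1/\kappa}\|v\|_{2,\Omega}^{1/\kappa},\qquad v\in V.
\end{equation}
\begin{enumerate}
\item[(a)] If $\|u_g\|_\infty\leq C\|g\|_{L^{\kappa,1}(0,T;L^q(\Gamma))}$ for all bounded $g$, then \eqref{TI} holds.
\item[(b)] If \eqref{TI} holds and $\tilde\kappa>\kappa$, then $\|u_g\|_\infty\leq C\|g\|_{L^{\tilde\kappa}(0,T;L^{q,\infty}(\Gamma))}$ for all bounded $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\xi>0$ and $A:=\{x\in\Gamma:v(x)>\xi\}$. By Lemma \ref{resolvent} and \eqref{trsup},
$$\xi^2\mu(A)^2\leq C\|v\|_\omega^2\,\omega^{-1/\kappa}\mu(A)^{1+1/q},\qquad\omega\geq\omega_*.$$
Choose $\omega=\omega_*\|v\|_V^2/\|v\|_{2,\Omega}^2$, and argue likewise for $-v$.

(b) Let $h,E,\tau,z_k,Y$ be as in Lemma \ref{atom} and its proof, with $X=\Gamma$. By \eqref{rec0} with $m=2$, \eqref{TI}, H\"older's inequality and \eqref{UY},
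\begin{equation}\label{rec2}
Y(l)\leq\frac{C}{l-k}\,Y(k)^{1-1/\kappa}\Big(\int_E\|z_k\|_{2,\Omega}^2\,dt\Big)^{1/\kappa}\leq\frac{C\tau^{1/\kappa}}{l-k}\,Y(k).
\end{equation}
Since $1/q+1/(2q')<1$, we also have $Y(0)\leq C\int_0^T\|z_0\|_{L^{2q',\infty}(\Gamma)}dt\leq CY(0)^{1/2}$. Thus $Y(0)\leq C$, and \eqref{rec2} gives a constant $C_1$ with $Y(jC_1\tau^{1/\kappa})\leq C2^{-j}$ for all integers $j\geq0$.

Next, by \eqref{Moser} and \eqref{UY},
$$\int_0^T\|z_{(k+l)/2}\|_{2,\Omega}^2\,dt\leq\frac{C}{(l-k)^{4/N}}\int_0^T\!\!\int_\Omega z_k^{2+4/N}dx\,dt\leq\frac{C\,Y(k)^{1+2/N}}{(l-k)^{4/N}} .$$
Use this in the first inequality of \eqref{rec2}, written for the levels $(k+l)/2<l$. We get
$$Y(l)\leq C(l-k)^{-1-4/(N\kappa)}\,Y(k)^{1+2/(N\kappa)} .$$
Lemma \ref{Stam}, started at the level $jC_1\tau^{1/\kappa}$ and applied for $\pm h$, now gives
$$\|u_h\|_\infty\leq C\big(j\tau^{1/\kappa}+2^{-2j/(N\kappa+4)}\big).$$
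Taking $j$ to be a large multiple of $1+|\log\tau|$, rounded up, we find $\|u_h\|_\infty\leq C\tau^{1/\kappa}(1+|\log\tau|)$. For $\kappa<\bar\kappa<\tilde\kappa$ this is at most $C\tau^{1/\bar\kappa}$. We conclude as in the proof of Theorem \ref{main}, since $L^{\tilde\kappa}(0,T)\hookrightarrow L^{\bar\kappa,1}(0,T)$.
\end{proof}

To settle the endpoint we need test functions at every scale. They are constructed in Sections \ref{S5} and \ref{S6}.

\begin{definition}\label{sat}
We say that $X$ is \textbf{of exact type $(\gamma,\nu)$} if it is of type $(\gamma,\nu)$ and the following holds. For each $\omega\geq1$ there are finitely many disjoint Borel sets $A_i\subseteq X$, and functions $v_i\in V$ with $v_i\geq1$ on $A_i$, such that
$$\sum_i\sigma(A_i)\geq c,\qquad0<\sigma(A_i)\leq C\omega^{-\gamma\nu/2},\qquad\|v_i\|_\omega^2\leq C\omega^\gamma\sigma(A_i).$$
\end{definition}

\begin{theorem}\label{optimal}
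Suppose that Assumption \ref{As} holds, that $X$ is of exact type $(\gamma,\nu)$, and that $(\kappa,q)$ is critical for $X$.
\begin{enumerate}
\item[(a)] For a nonincreasing function $\phi:(0,T]\to[0,\infty)$, let $\mathcal{S}(\phi)$ be the supremum of $\|u_h(T)\|_{\infty,\Omega}$ over all bounded $h\geq0$ with $\|h(t)\|_{q,X}\leq\phi(T-t)$. Then
$$c\int_0^T\phi(s)s^{1/\kappa-1}ds\leq\mathcal{S}(\phi)\leq C\int_0^T\phi(s)s^{1/\kappa-1}ds .$$
\item[(b)] There is $h\geq0$, belonging to $L^{\kappa,r}(0,T;L^q(X))$ for every $r>1$, such that $u_h$ is essentially unbounded on $(T_0,T)\times\Omega$ for every $T_0\in(0,T)$.
\item[(c)] Let $Z_1$ and $Z_2$ be rearrangement-invariant Banach function spaces on $(0,T)$ and on $X$. If $\|u_h\|_\infty\leq C\|h\|_{Z_1(0,T;L^q(X))}$ for all bounded $h$, then $Z_1\hookrightarrow L^{\kappa,1}$. If $\|u_h\|_\infty\leq C\|h\|_{L^{\kappa,1}(0,T;Z_2)}$ for all bounded $h$, then $Z_2\hookrightarrow L^{q,\infty}$.
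\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{resolvent}(a) with $v=v_i$, the sets of Definition \ref{sat} satisfy
\begin{equation}\label{low}
\int_{A_i}G_\omega\chi_{A_i}\,d\sigma\geq c\,\omega^{-\gamma}\sigma(A_i).
\end{equation}

(a) The upper bound follows from \eqref{hest}. For the lower bound, let $L\geq\omega_*T$ be a constant to be chosen, and put $t_j:=2^{-j}T$ and $\omega_j:=L/t_j$ for $j\geq0$. Let $A_{j,i}$ be the sets associated with $\omega_j$, and define
$$h_{j,i}:=\sigma(A_{j,i})^{-1/q}\chi_{A_{j,i}},\qquad U_{j,i}:=G_{\omega_j}h_{j,i}\geq0 .$$
Since $\gamma-\gamma\nu/(2q)=1/\kappa$, inequality \eqref{low} gives $\int_{A_{j,i}}U_{j,i}\,d\sigma\geq c\,\omega_j^{-1/\kappa}\sigma(A_{j,i})$. Summing over $i$ gives the first of the following bounds, and \eqref{hest} with Lemma \ref{resolvent}(b) gives the second:
\begin{equation}\label{two}
\frac1{\sigma(X)}\int_X\max_iU_{j,i}\,d\sigma\geq c_1\omega_j^{-1/\kappa},\qquad\|U_{j,i}\|_{\infty,\Omega}\leq C_2\,\omega_j^{-1/\kappa}.
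\end{equation}
The constants $c_1,C_2$ do not depend on $L$. Fix $L$ so large that $MC_2e^{-L}\leq c_1/2$.

Put $a_0:=\phi(t_0)$ and $a_j:=\phi(t_j)-\phi(t_{j-1})\geq0$ for $j\geq1$, and fix an integer $J$. At each point of $X$, the sum $\sum_{j\leq J}a_j\max_iU_{j,i}$ is the largest of the finitely many sums $\sum_{j\leq J}a_jU_{j,i_j}$. By \eqref{two} and \eqref{trsup}, some choice of $i_0,\dots,i_J$ therefore satisfies
$$\Big\|\sum_{j\leq J}a_jU_{j,i_j}\Big\|_{\infty,\Omega}\geq c_1\sum_{j\leq J}a_j\omega_j^{-1/\kappa}.$$
For this choice let
$$h(t):=\sum_{j\leq J}a_j\,e^{-\omega_j(T-t)}\chi_{(T-t_j,T)}(t)\,h_{j,i_j}.$$
This function is bounded and nonnegative, and $\|h(T-s)\|_{q,X}\leq\sum_{t_j>s}a_j\leq\phi(s)$. By \eqref{sep},
$$u_h(T)=\sum_{j\leq J}a_j\big(U_{j,i_j}-e^{-L}S(t_j)U_{j,i_j}\big).$$
Proposition \ref{semigroup}, \eqref{two} and the choice of $L$ give $\|u_h(T)\|_{\infty,\Omega}\geq\frac{c_1}2\sum_{j\leq J}a_j\omega_j^{-1/\kappa}$. Letting $J\to\infty$, we obtain $\mathcal{S}(\phi)\geq c\sum_ja_jt_j^{1/\kappa}$. Finally,
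$$\sum_{j\geq0}a_jt_j^{1/\kappa}=(1-2^{-1/\kappa})\sum_{j\geq0}\phi(t_j)t_j^{1/\kappa}\geq(1-2^{-1/\kappa})\int_0^T\phi(s)s^{1/\kappa-1}ds .$$

(b) The function $\phi(s):=s^{-1/\kappa}/\log(e^\kappa T/s)$ is nonincreasing on $(0,T]$ and lies in $L^{\kappa,r}$ for every $r>1$. For it the integral in (a) diverges. Choose $h_m$ as in (a) with $\|u_{h_m}(T)\|_{\infty,\Omega}\geq4^m$, and put $h:=\sum_{m\geq1}2^{-m}h_m$. Then $\|h(t)\|_{q,X}\leq\phi(T-t)$. In particular $\|h\|_*<\infty$, so $u_h$ exists by the proof of Proposition \ref{exist}. By positivity $u_h(T)\geq2^{-m}u_{h_m}(T)\geq0$ for all $m$, so $u_h(T)\notin L^\infty(\Omega)$. The claim follows because $u_h\in C([0,T];L^2(\Omega))$.

(c) The first assertion follows from (a), applied to decreasing rearrangements. For the second, \eqref{low} and Lemma \ref{resolvent}(b) give $\|\chi_{A_i}\|_{Z_2}\geq c\,\omega^{-\gamma\nu/(2q)}$ for $\omega\geq\omega_*$. Given $B\subseteq X$ with $\sigma(B)>0$, choose $\omega\geq\omega_*$ with $\omega^{-\gamma\nu/2}=c_3\sigma(B)$, where the constant $c_3$ is so small that $\sigma(A_i)\leq\sigma(B)$. Since $\sigma$ has no atoms, $\|\chi_B\|_{Z_2}\geq\|\chi_{A_i}\|_{Z_2}\geq c\,\sigma(B)^{1/q}$. Taking $B=\{|h|>\xi\}$ gives $\|h\|_{Z_2}\geq c\|h\|_{L^{q,\infty}(X)}$.
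\end{proof}

\begin{corollary}\label{Leb}
Let $X$ be of exact type $(\gamma,\nu)$, and let $\kappa,q\in(1,\infty)$. Every $h\in L^\kappa(0,T;L^q(X))$ has a bounded weak solution $u_h$ if and only if $\frac1{\gamma\kappa}+\frac\nu{2q}<1$.
\end{corollary}

\begin{proof}
If the inequality holds, then $(\kappa_0,q)$ is critical for some $\kappa_0<\kappa$, and \eqref{hest} applies. Otherwise there is a critical pair $(\kappa_0,q_0)$ with $\kappa_0\geq\kappa$ and $q_0\geq q$: take $q_0=q$ if $q>\nu/2$, and $q_0$ slightly above $\nu/2$ if not. Apply Theorem \ref{optimal}(b) to this pair with $r=\kappa_0$.
\end{proof}

\section{Examples: domains}\label{S5}

\subsection{Domains bounded by $d$-sets}

\begin{prop}\label{Robin}
\textup{(a)} $\Omega$ is always of exact type $(1,N)$.

\textup{(b)} Let $V=H^1(\Omega)$. Suppose that a nonempty compact set $F\subseteq\Gamma$ satisfies $\mu(F\cap B(x,r))\geq cr^d$ for $x\in F$ and $r\leq1$. Then $\Gamma$ is of exact type $(r_d/2,\,2d/r_d)$.
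\end{prop}

\begin{proof}
We begin with (b). Put $r:=\omega^{-1/2}$, and let $\{x_i\}$ be a maximal $2r$-separated subset of $F$. The sets $A_i:=F\cap B(x_i,r)$ are disjoint, and their measures are comparable to $r^d=\omega^{-d/2}$. The balls $B(x_i,2r)$ cover $F$, so $\sum_i\mu(A_i)\geq c\mu(F)$. The functions $v_i(x):=(2-|x-x_i|/r)^+$ satisfy $\|v_i\|_\omega^2\leq Cr^{N-2}\leq C\omega^{r_d/2}\mu(A_i)$.

For (a), use the same construction with a closed ball $F\subseteq\Omega$, Lebesgue measure, and $N$ in place of $d$. Multiply each $v_i$ by a fixed function in $C_c^\infty(\Omega)$ which equals $1$ on $F$.
\end{proof}

Taking $F=\Gamma$ gives the first line of the table in the Introduction. This applies to all bounded $(\epsilon,\delta)$-domains whose boundary is a $d$-set, since these are extension domains \cite{Jones}. Lipschitz domains and the Koch snowflake are among them.

\begin{example}\label{cantor}
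Let $\Omega=(0,1)^2$, and let $F$ be the middle-thirds Cantor set in its lower side. Let $\mu$ be the sum of arc length on $\Gamma$ and the Cantor measure on $F$. This is an upper $d$-Ahlfors measure with full support, where $d=r_d=\log2/\log3$. Consider the heat equation with the Neumann condition. The pair $(\kappa_2,q)=(4/d,2)$ is critical, so by Proposition \ref{Robin} and Theorem \ref{optimal}(b) some $g\in L^{4/d}(0,T;L^2(\Gamma))$ has an unbounded solution. This pair nevertheless satisfies the boundary condition in \eqref{old}, because $d/4+1/4<1/2$.
\end{example}

\subsection{General bounded domains}\label{arb}

Let $\Omega$ now be any bounded domain such that $\mu:=\mathcal{H}^{N-1}|_\Gamma$ is finite. Let $W$ be the completion of $H^1(\Omega)\cap C(\overline\Omega)$ under the norm $(\|v\|_{H^1(\Omega)}^2+\|v\|_{2,\Gamma}^2)^{1/2}$. As in \cite{LV}, assume that $\mu$ is admissible in the sense of \cite{AW}, which means that the map $W\to L^2(\Omega)$ is injective. Let $K$ be the form \eqref{Besov} below, possibly zero, and put
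$$V:=\{v\in W:K(v,v)<\infty\},\qquad\|v\|_V^2:=\|v\|_W^2+K(v,v).$$
This Hilbert space contains the constants and is stable under $v\mapsto v^+$, an operation which commutes with the trace. Maz'ya's inequality \cite{Maz} states that $W\hookrightarrow L^{2N/(N-1)}(\Omega)$. By H\"older's inequality, $\Omega$ is therefore of type $(1,2N)$.

For $g=0$, $L^\infty$-estimates on such domains go back to Daners \cite{Dan}. For $g\neq0$ they are left open in \cite[Remark 7]{LV}, even for smooth $g$.

\begin{theorem}
In this setting, let $\Lambda_\Gamma=0$, let $\alpha$ be bounded and uniformly elliptic, and let \eqref{coef} hold with $N_*=2N$. Suppose that $\beta\in L^\infty(\Gamma)$ and $\beta\geq\beta_0>0$. If $\kappa,p\in(1,\infty)$ satisfy $1/\kappa+N/p=1$, then the weak solution of \eqref{PP} obeys
\begin{multline*}
\|u(t)\|_{\infty,\Omega}\leq C\Big(\min\big\{\|u_0\|_{\infty,\Omega},\,t^{-N/2}\|u_0\|_{2,\Omega}\big\}\\
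+\|f\|_{L^{\kappa,1}(0,T;L^{p,\infty}(\Omega))}+\|g\|_{L^\infty((0,T)\times\Gamma)}\Big).
\end{multline*}
In particular, weak solutions of \eqref{EP} are bounded if $f\in L^p(\Omega)$ with $p>N$ and $g\in L^\infty(\Gamma)$.
\end{theorem}

\begin{proof}
Since $\beta\geq\beta_0$ controls the boundary norm, Proposition \ref{form} still holds, and we may assume that $\E$ is coercive. Let $w\geq1$ solve the variational inequality $\E(w,v-w)\geq\beta_0\int_\Gamma(v-w)\,d\mu$ for all $v\geq1$ in $V$. Then $\E(w,\varphi)\geq\beta_0\int_\Gamma\varphi\,d\mu$ for $\varphi\in V^+$. For $k\geq1$ and $w_k:=(w-k)^+$, the choice $v=\min\{w,k\}$ gives
$$c\|w_k\|_V^2\leq\beta_0\int_\Gamma w_k\,d\mu-k\,\E(1,w_k)\leq k\int_\Omega\big(\lambda^-w_k-\hat a\cdot\nabla w_k\big)dx .$$
No boundary integral remains. Hence the proofs of Lemmas \ref{Dini} and \ref{iter}, with $\varrho(v):=|\{v>0\}|^{1/2_\Omega}$, show that $w$ is bounded.

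The estimates of $S(t)u_0$ and $u_f$ in Section \ref{S4} use only Proposition \ref{form}, the function $w$ and the type of $\Omega$. They therefore hold with $2N$ in place of $N$. For $u_g$, the proof of Lemma \ref{energy} now gives $\E(u_g,z_k)\geq c\|z_k\|_V^2+k\beta_0\int_\Gamma z_k\,d\mu$. Thus $z_k=0$ for $k=\|g\|_\infty/\beta_0$, and the same holds for $-g$. The last assertion follows by regarding a solution of \eqref{EP} as a stationary solution of \eqref{PP}.
\end{proof}

\section{Examples: Wentzell-type energy forms}\label{S6}

We return to extension domains. With a Wentzell term, the functions of Definition \ref{sat} live on layers which are much thinner than they are wide.

\begin{prop}\label{layer}
Let $\Gamma$ be a $d$-set, and suppose that \eqref{GNb} holds with $0<n\leq2d/r_d$. Assume that for each $x\in\Gamma$ and $R\leq1$ there is a $(C/R)$-Lipschitz function $\varphi:\R^N\to[0,1]$ such that
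$$\varphi=1\text{ on }\Gamma\cap B(x,R),\qquad\varphi=0\text{ outside }B(x,CR),\qquad\|\varphi\|_{D_\Gamma}^2\leq CR^{d-2d/n}.$$
Then $\Gamma$ is of exact type $(r_d/2,\,n)$.
\end{prop}

\begin{proof}
The type is given by Proposition \ref{types}(b). Put $r:=\omega^{-1/2}$ and $R:=r^{nr_d/(2d)}$, so that $r\leq R\leq1$. Let $\{x_i\}$ be a maximal $2R$-separated subset of $\Gamma$. The sets $A_i:=\Gamma\cap B(x_i,R)$ are disjoint, their measures are comparable to $R^d=\omega^{-nr_d/4}$, and $\sum_i\mu(A_i)\geq c\mu(\Gamma)$. With $\varphi_i$ the function associated with $(x_i,R)$, define
$$v_i(x):=\varphi_i(x)\big(1-\operatorname{dist}(x,\Gamma)/r\big)^+ .$$
This function is $(C/r)$-Lipschitz and has trace $\varphi_i|_\Gamma$. Since $\Gamma$ is a $d$-set, a $2r$-separated subset of $\Gamma\cap B(x_i,CR+r)$ has at most $C(R/r)^d$ points. So $\{v_i\neq0\}$ is covered by $C(R/r)^d$ balls of radius $3r$. Consequently
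\[\|v_i\|_\omega^2\leq C(R/r)^dr^{N-2}+CR^{d-2d/n}\leq CR^dr^{-r_d}\leq C\omega^{r_d/2}\mu(A_i).\qedhere\]
\end{proof}

\subsection{Wentzell energy over Lipschitz boundaries}

Let $\Omega$ be a bounded Lipschitz domain with surface measure $\mu$, so that $d=N-1$ and $r_d=1$. Take $D_\Gamma=H^1(\Gamma)$ and
$$\Lambda_\Gamma(u,v)=\int_\Gamma\big[(\alpha_\Gamma\nabla_\Gamma u+\hat bu)\cdot\nabla_\Gamma v+(\check b\cdot\nabla_\Gamma u)v\big]d\mu,$$
where $\alpha_\Gamma$ is bounded and uniformly elliptic. The Gagliardo--Nirenberg inequality in charts gives \eqref{GNb} with $n=N-1$. Suppose that $|\hat b|\in L^{n_*,1}(\Gamma)$ and $|\check b|\in L^{n_*}(\Gamma)$. As in Proposition \ref{form}, $\Lambda_\Gamma$ is bounded and satisfies (Q1) and (Q2). It satisfies (Q3) with $\mathfrak{k}=|\hat b|$.

The function $\varphi(y):=\min\{1,(2-|y-x|/R)^+\}$ has $\|\varphi\|_{H^1(\Gamma)}^2\leq CR^{N-3}$. By Proposition \ref{layer}, $\Gamma$ is of exact type $(1/2,N-1)$. This is the second line of the table.

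\subsection{The Wentzell problem on the Koch snowflake domain}

Here $N=2$, $d=r_d=\log4/\log3$, and $\mu$ is the self-similar measure. The natural parametrization $\pi:\R/3\mathbb{Z}\to\Gamma$ carries length to $\mu$, and $|\pi(s)-\pi(t)|^d$ is comparable to $\operatorname{dist}(s,t)$. Up to a constant factor, the energy of Freiberg and Lancia \cite{FL} is
$$\Lambda_\Gamma(v,v)=\lim_{m\to\infty}4^m\sum_{i=1}^{3\cdot4^m}\big|v(\pi(i4^{-m}))-v(\pi((i-1)4^{-m}))\big|^2=\int_0^3|(v\circ\pi)'|^2ds,$$
and $D_\Gamma=\{v:v\circ\pi\in H^1(\R/3\mathbb{Z})\}$. So (Q1)--(Q3) hold with $\mathfrak{k}=0$, and \eqref{GNb} holds with $n=1$.

Given $x=\pi(s_0)$ and $R\leq1$, define $\varphi$ on $\Gamma$ by
$$\varphi(\pi(s)):=\min\big\{1,\big(2-\operatorname{dist}(s,s_0)/(C_1R^d)\big)^+\big\},$$
where $C_1$ is so large that $\varphi=1$ on $\Gamma\cap B(x,R)$. Then $\varphi$ vanishes outside $B(x,CR)$, and $\|\varphi\|_{D_\Gamma}^2\leq CR^{-d}$. Since $d>1$,
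$$|\varphi(y)-\varphi(z)|\leq\min\{1,C|y-z|^d/R^d\}\leq C|y-z|/R .$$
Extend $\varphi$ to $\R^2$ with the same Lipschitz constant, truncate it to $[0,1]$, and multiply it by a radial cutoff equal to $1$ on $B(x,CR)$. Proposition \ref{layer} shows that $\Gamma$ is of exact type $(d/2,1)$. This is the third line of the table.

\section{Examples: nonlocal operators}\label{S7}

Conditions (Q1)--(Q3) are preserved when one adds to $\Lambda_\Gamma$ a form $K$ which is bounded on $V$ and satisfies $K(v,v)\geq0$, $K(1,v)=0$ and $K(v^-,v^+)\leq0$. These last three properties are immediate for the Besov-type form
\begin{multline}\label{Besov}
K(u,v)=\int_\Omega\int_\Omega\mathfrak{a}(x,y)\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2\mathfrak{s}}}\,dx\,dy\\
+\int_\Gamma\int_\Gamma\mathfrak{b}(x,y)\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{d+r_d}}\,d\mu_x\,d\mu_y,
\end{multline}
where $0<\mathfrak{s}<1$ and $\mathfrak{a},\mathfrak{b}\geq0$ are bounded and measurable. For its boundedness on $H^1(\Omega)$ see \cite[Theorem 1]{LV}. The Dirichlet-to-Neumann form of \cite[Section 7.2]{LV} is another example.

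Definitions \ref{type} and \ref{sat} involve only the space $V$ and the measure $\sigma$. Hence the three critical lines, the estimate \eqref{mainest} and its optimality hold for every such $K$ and for all coefficients allowed by Assumption \ref{As}.

\begin{thebibliography}{99}

\bibitem{ANPS} D. E. Apushkinskaya, A. I. Nazarov, D. K. Palagachev and L. G. Softova, \emph{Nonstationary Venttsel problems with discontinuous data}, arXiv:2211.09232.

\bibitem{AW} W. Arendt and M. Warma, \emph{The Laplacian with Robin boundary conditions on arbitrary domains}, Potential Anal. 19 (2003), 341--363.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{Bie} M. Biegert, \emph{On traces of Sobolev functions on the boundary of extension domains}, Proc. Amer. Math. Soc. 137 (2009), 4169--4176.

\bibitem{Dan} D. Daners, \emph{Robin boundary value problems on arbitrary domains}, Trans. Amer. Math. Soc. 352 (2000), 4207--4236.

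\bibitem{DL} R. Dautray and J.-L. Lions, \emph{Mathematical Analysis and Numerical Methods for Science and Technology}, Vol. 5, Springer, 1992.

\bibitem{DDEMM} G. David, S. Decio, M. Engelstein, S. Mayboroda and M. Michetti, \emph{Dimension and structure of the Robin harmonic measure on rough domains}, arXiv:2410.23914.

\bibitem{DER} K. Disser, A. F. M. ter Elst and J. Rehberg, \emph{H\"older estimates for parabolic operators on domains with rough boundary}, arXiv:1503.07035.

\bibitem{FL} U. R. Freiberg and M. R. Lancia, \emph{Energy form on a closed fractal curve}, Z. Anal. Anwendungen 23 (2004), 115--137.

\bibitem{HKT} P. Haj{\l}asz, P. Koskela and H. Tuominen, \emph{Sobolev embeddings, extensions and measure density condition}, J. Funct. Anal. 254 (2008), 1217--1234.

\bibitem{Jones} P. W. Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math. 147 (1981), 71--88.

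\bibitem{KiS} S. Kim and G. Sakellaris, \emph{The Neumann Green function and scale invariant regularity estimates for elliptic equations with Neumann data in Lipschitz domains}, arXiv:2302.00132.

\bibitem{KS} D. Kinderlehrer and G. Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.

\bibitem{KM} K. Kuwae and T. Mori, \emph{$L^p$-Kato class measures for symmetric Markov processes under heat kernel estimates}, arXiv:2008.10934.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LV} M. R. Lancia and A. V\'elez-Santiago, \emph{A priori estimates for general elliptic and parabolic boundary value problems over irregular domains}, arXiv:2602.07485. Numbering refers to the February 2026 version.

\bibitem{Maz69} V. G. Maz'ya, \emph{On weak solutions of the Dirichlet and Neumann problems}, Trudy Moskov. Mat. Obshch. 20 (1969), 137--172.

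\bibitem{Maz} V. G. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations}, 2nd ed., Springer, 2011.

\bibitem{Mori} T. Mori, \emph{$L^p$-Kato class measures and their relations with Sobolev embedding theorems for Dirichlet spaces}, arXiv:2005.13758.

\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\bibitem{Nit} R. Nittka, \emph{Inhomogeneous parabolic Neumann problems}, Czechoslovak Math. J. 64 (2014), 703--742.

\bibitem{Sak} G. Sakellaris, \emph{Scale invariant regularity estimates for second order elliptic equations with lower order coefficients in optimal spaces}, arXiv:2005.14086.

\bibitem{SV} P. Stollmann and J. Voigt, \emph{Perturbation of Dirichlet forms by measures}, Potential Anal. 5 (1996), 109--138.

\bibitem{Zie} W. P. Ziemer, \emph{Weakly Differentiable Functions}, Springer, 1989.

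\end{thebibliography}
\end{document}
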